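# Verification Queries for Every Label-Invariant Property: A Canonical Tester and the Optimal Sample–Query Trade-off

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the verification query model of Black and Ye, only a $\lambda$ fraction of the samples comes from the distribution of interest, and a query reveals whether a given sample does. They found the trade-off between samples and queries for uniformity, identity and closeness testing. They asked what happens for other problems, and whether robustness to distributional contamination can always be upgraded to robustness against an adaptive adversary.

We answer both questions for every label-invariant property of a constant number of distributions. Our bounds hold up to polylogarithmic factors and an arbitrarily small constant loss in the proximity parameter.

1. Verification can always be traded for samples. If $s$ clean samples suffice, then for every $m\ge s/\lambda$, so do $m$ contaminated samples and $s^2/(\lambda^2m)+1/\lambda$ queries. This rate cannot be improved in general.
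2. For $\lambda\le1/2$, the whole trade-off of each property is determined by an explicit condition on pairs of inputs and the moments of their light elements.
3. One non-adaptive query rule attains this trade-off for all properties, even against an adaptive adversary. So adaptivity helps neither the tester nor the adversary.

## 1 Introduction

Raw data is often cheap, while checking that a data point is relevant is expensive. The obvious procedure checks every point and passes the relevant ones to a standard algorithm. Black and Ye [BY25] showed that this is wasteful for uniformity, identity and closeness testing: a tester that draws more samples can check far fewer of them.

Their testers are built around collision statistics that are specific to these problems, and their lower bounds use instances designed for each one. It has been unclear whether the savings come from those statistics or from something more general. We ask:

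> *Which testing problems allow verification to be traded for samples, at what rate, and which samples should be verified?*

We settle this for label-invariant properties. This class includes uniformity, closeness, support size, equality up to relabeling, and the tolerant version of each.

**The Verification Query Model.** Fix a constant $k$. An *input* is a tuple $p=(p^1,\dots,p^k)$ of distributions on $[n]$. We view it as an $n\times k$ array with rows $p_i$, and measure distance by $\sum_j d_{\rm TV}(p^j,p'^j)$. A property $\Pi$ is a nonempty set of inputs. It is *label-invariant* if it is closed under permuting rows. An input is *$\varepsilon$-far* if its distance to every member of $\Pi$ exceeds $\varepsilon$.

The tester receives $m$ samples from each of $k$ sources. Each sample of source $j$ is independently *relevant* with probability $\lambda$, in which case it is drawn from $p^j$. A *query* reveals whether a chosen sample is relevant. The other samples arise in one of two ways.

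- Under *distributional* contamination, they are i.i.d. from a distribution that may depend on $j$ and on $p$.
- Under *adversarial* contamination, their values are chosen by an adversary who sees all relevant samples and their positions, but not the tester's coins. This is the form used in [BY25, Section 8]. The adversary does not choose which samples are relevant, since that would let it change the relevant distribution itself.

An *$\varepsilon$-tester* accepts members of $\Pi$ and rejects $\varepsilon$-far inputs, each with probability at least $2/3$. It is *distributionally* or *adversarially robust* if it does so under every contamination of that type. It is *non-adaptive* if it fixes all queries before seeing any answer.

### 1.1 Our Results

Throughout, $\Pi$ is label-invariant, $\varepsilon\ge0$, and $\delta\in(0,1]$ is the loss we allow in the proximity parameter. We write
$$\Lambda(R)=\big(\delta^{-1}\log_2 4R\big)^{C},$$
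where $C$ depends only on $k$ and may differ between occurrences. For $\delta=\varepsilon/100$ this is $\mathrm{poly}(\log R,1/\varepsilon)$.

**A Trade-off for Every Property.** Our first theorem assumes nothing about how the original tester works, and its bounds do not involve $n$.

**Theorem 1.1** (Universal trade-off). *Suppose $\Pi$ has an $\varepsilon$-tester using $s\ge1$ clean samples per distribution. For all $\lambda\in(0,1]$ and $m\ge s/\lambda$, it has an adversarially robust, non-adaptive $(\varepsilon+\delta)$-tester with*
$$\Lambda(s)\cdot m\ \text{ samples}\qquad\text{and}\qquad \Lambda(s)\cdot\Big(\frac{s^2}{\lambda^2m}+\frac1\lambda\Big)\ \text{ queries.}$$

In particular, squaring the number of relevant samples leaves only $\Lambda(s)/\lambda$ queries. For uniformity, $s=\Theta(\sqrt n/\varepsilon^2)$, and the term $s^2/(\lambda^2m)$ matches the lower bound of [BY25].

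**Adversarial versus Distributional Contamination.** Black and Ye made their uniformity testers adversarially robust and asked for a generic conversion. We give one that preserves both resources.

**Theorem 1.2** (Adaptivity does not matter). *Let $\lambda\le1/2$ and $m\ge q\ge1/\lambda$. Suppose $\Pi$ has a distributionally robust $\varepsilon$-tester with $m$ samples and $q$ adaptive queries. Then it has an adversarially robust, non-adaptive $(\varepsilon+\delta)$-tester with $\Lambda(m)\,m$ samples and $\Lambda(m)\,q$ queries.*

**The Characterization.** Both theorems follow from a description of the optimal trade-off in which contamination does not appear. For $a\in\mathbb N^k$ and $L\subseteq[n]$, let $M_a(p,L)=\sum_{i\in L}\prod_jp_{ij}^{a_j}$. Write $|a|=\sum_j a_j$ and $a!=\prod_j a_j!$.

**Definition 1.3** (Twins). Inputs $p,p'$ are *$(S,T)$-twins* if there is a set $L$ such that they agree outside $L$, their entries on $L$ are at most $1/S$, and
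$$\sum_{|a|\ge2}\frac{S^{|a|-1}}{a!}\Big(\sqrt{M_a(p,L)}-\sqrt{M_a(p',L)}\Big)^2\le\frac1T.\tag{1}$$
The property $\Pi$ is *$(\varepsilon,S,T)$-separated* if no member of $\Pi$ has an $\varepsilon$-far $(S,T)$-twin.

Think of $S$ as the number of relevant samples drawn and $T$ as the number of them that are verified.

**Theorem 1.4** (Main theorem). *Let $1\le T\le S$.*

*(a) If $\Pi$ is $(\varepsilon,S,T)$-separated, then for every $\lambda\in(0,1]$ it has an adversarially robust, non-adaptive $(\varepsilon+\delta)$-tester with $\Lambda(S)S/\lambda$ samples and $\Lambda(S)T/\lambda$ queries.*

*(b) Suppose that for some $\lambda\le1/2$, $\Pi$ has a distributionally robust $\varepsilon$-tester with $S/\lambda$ samples and $T/\lambda$ queries. Then $\Pi$ is $(\varepsilon+\delta,\Lambda S,\Lambda T)$-separated, where $\Lambda=\Lambda(S/\lambda)$.*

Part (b) allows the tester to be adaptive and to know $\lambda$. In part (a), only the final decision depends on $\Pi$. The sources may also have different, unknown rates, at the cost of one preliminary round of queries (Remark 5.4).

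Checking separation often takes a few lines. *Generalized uniformity* [BC17, DKS18] is the property of being uniform on some subset of $[n]$.

**Corollary 1.5.** *The following testers are adversarially robust.*

1. *Every label-invariant property has a $\delta$-tester with $\Lambda(n)\,n/\lambda$ samples and $\Lambda(n)/\lambda$ queries. This includes tolerant testing.*
2. *Let $\varepsilon>0$ be constant, $1\le T\le S\le n$ and $S^2T\ge n^2$. Closeness and generalized uniformity have $\varepsilon$-testers with $\widetilde O(S/\lambda)$ samples and $\widetilde O(T/\lambda)$ queries.*

*Conversely, let $\varepsilon<1/24$, $\lambda\le 1/2$ and $1\le T\le S\le n$. A distributionally robust $\varepsilon$-tester for generalized uniformity with $S/\lambda$ samples and $T/\lambda$ queries must have $S^2T\ge n^2/\mathrm{polylog}(n/\lambda)$.*

| Property | Samples $m$ | Queries | Lower bound |
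|---|---|---|---|
| Any, with clean complexity $s$ | $m\ge s/\lambda$ | $s^2/(\lambda^2m)+1/\lambda$ | uniformity [BY25] |
| Any, including tolerant | $n/\lambda$ | $1/\lambda$ | bias estimation [BY25] |
| Closeness | $n^{2/3}\le\lambda m\le n$ | $n^2/(\lambda^3m^2)$ | [BY25], for $m\le n/100$ |
| Generalized uniformity | $n^{2/3}\le\lambda m\le n$ | $n^2/(\lambda^3m^2)$ | Corollary 1.5 |

*Table 1: Bounds for constant $\varepsilon$, without polylogarithmic factors. All upper bounds hold under adversarial contamination.*

**Paper organization.** Section 2 outlines the proofs and Section 3 fixes notation. Section 4 proves a lemma used in both directions. Sections 5 and 6 prove parts (a) and (b) of Theorem 1.4. Section 7 derives the other results.

### 1.2 Discussion and Open Questions

Theorem 1.1 fails without label-invariance. Take a property of strings $w\in\{0,1\}^n$ that needs $\Omega(n)$ bit queries to test at some constant distance [GGR98]. Encode $w$ as the uniform distribution on $\{(i,w_i)\}$, so that $O(n)$ clean samples suffice. Contaminate it at rate $1/2$ with the encoding of the complement of $w$. The mixture is uniform whatever $w$ is, and each verification reveals one bit of $w$. So $\Omega(n)$ queries are needed with any number of samples.

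Our results have three limitations. The factor $\Lambda$ hides the exact dependence on $\varepsilon$ and all logarithms, so the bounds of [BY25] are sharper for the problems treated there. The lower bound requires $\lambda\le1/2$. Finally, the decision step searches over $\Pi$, and we make no claim about its running time. It would be interesting to remove any of these, or to treat other symmetries, such as the one in independence testing.

### 1.3 Related Work and Comparison with Other Models

**Symmetric properties.** P. Valiant [Val11] introduced a canonical tester for weakly continuous symmetric properties in the standard model. It ignores rare elements, so it does not give the optimal bounds for non-tolerant problems such as uniformity or closeness. The split into heavy and light elements, and lower bounds from matching moments, come from that work and from [RRSS09]. For $S=T$, condition (1) resembles the hypothesis of Valiant's wishful thinking theorem.

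Chakraborty, Fischer, Ghosh, Mishra and Sen [CFGMS22] showed that a label-invariant property testable with $s$ samples is tolerantly testable with $\widetilde O(s^2)$. They use the fact that elements of mass well below $1/s^2$ are unlikely to repeat. The endpoint $\lambda m=s^2$ of Theorem 1.1 rests on the same fact. For smaller $m$, light elements do repeat and their moments must be matched. Universal testers for label-invariant properties are also known with conditional samples [CFGM16].

**Adaptive adversaries.** For algorithms without queries, subsampling converts robustness against oblivious adversaries into robustness against adaptive ones [BLMT22, BV24]. The general reduction of [BV24] replaces $m$ samples by $O(m^4\log^2n)$. Some polynomial loss is necessary for general tasks [CHLLN23]. Theorem 1.2 loses only polylogarithmic factors and does not depend on $n$.

**Techniques.** Our query rule is a form of hash-based sampling from the streaming literature [Gib01, IW05, AKO11], combined with inverse-probability weighting [HT52]. Hiding informative collisions among uninformative ones is the idea behind the lower bounds of [BY25]. What is new here is the proof that one such rule, and one such hiding strategy, are optimal for all label-invariant properties.

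## 2 Technical Overview

**Which samples to verify.** Give each domain element $i$ a secret uniform number $U_i\in[0,1]$, and give the samples increasing timestamps. Verify a sample with value $i$ and timestamp $t$ exactly when $tU_i\le Q$. This happens with probability $\min(1,Q/t)$ whatever the value is, so the adversary cannot raise the expected cost. For each element we see all its relevant occurrences up to time $Q/U_i$, and the adversary cannot alter those.

From this data we estimate a coarse histogram of the heavy elements. We also estimate the moments of the light elements, to the precision that appears in (1). We accept if some member of $\Pi$ is consistent with the estimates.

**From close statistics to twins.** Suppose the tester accepts $p$ because of some $p'\in\Pi$. We combine the heavy rows of $p'$ with the light rows of $p$. The result is close to a relabeling of $p$, but it may have the wrong number of rows and the wrong total mass. An arbitrary small correction could destroy (1). We show that subsampling rows and rescaling columns changes the moments by only a constant multiple of the existing error.

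Every term of (1) carries at least one factor of $S$. So $(FS,T/F)$-twins are also $(S,T)$-twins for every $F\ge1$. This is the source of Theorem 1.1.

**The lower bound.** Given twins, we contaminate each with the light part of the other. The two mixtures are then identical, and only queries can distinguish them. We add decoy elements so that every small frequency occurs many times, and spread the remaining noise evenly. An adaptive tester can then do no better than inspect a small random fraction of the elements of each frequency. Condition (1) says that such a fraction looks the same in both cases.

## 3 Preliminaries

The letters $C,c$ denote positive constants that depend only on $k$ and may change from line to line. Numbered constants are fixed. For $u\in\mathbb R^k$, we write $|u|$ for the $\ell_1$ norm, $u^a=\prod_ju_j^{a_j}$, and $(u)_a$ for the corresponding product of falling factorials. $\mathrm{Poi}(u)$ is a vector of independent Poisson variables with means $u_j$.

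A *scaled copy* of an input is obtained by multiplying each column by a number in $[1,2]$. Its total mass is at most $2k$.

For an array $x$, let $x_A$ be the collection of rows indexed by $A$. Let $d_*(x_A,y_B)$ be the least cost of a partial matching between $A$ and $B$. A matched pair costs $|x_i-y_{i'}|$, and an unmatched row costs its norm. This cost is subadditive over disjoint unions. For whole arrays it is the least $\ell_1$ distance under a permutation of rows.

For nonnegative vectors, let $h(u,v)=\big(\sum_a(\sqrt{u_a}-\sqrt{v_a})^2\big)^{1/2}$ be the Hellinger metric.

**Fact 3.1.**

1. $h^2(u+u',v+v')\le h^2(u,v)+h^2(u',v')$.
2. $\|u-v\|_1\le h(u,v)\big(\|u\|_1^{1/2}+\|v\|_1^{1/2}\big)$.
3. For probability vectors, $d_{\rm TV}\le h$, and $h^2$ is subadditive over products.
4. If $Y\ge0$ is a random vector with $\mathrm{Var}\,Y_a\le b_a\,\mathbb EY_a$ for all $a$, then $\mathbb E\,h^2(Y,\mathbb EY)\le\sum_ab_a$.

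The first three items are standard. The last follows from $(\sqrt y-\sqrt\mu)^2\le(y-\mu)^2/\mu$. Its hypothesis holds when $Y_a$ is a sum of independent or negatively correlated terms $X\ge0$ with $\mathbb EX^2\le b_a\mathbb EX$. In particular, it holds when those terms lie in $[0,b_a]$.

**Fact 3.2** ([DF80]). *An urn contains $N$ balls of at most $G$ colors. The color sequences of $t\le N$ draws with and without replacement are within total variation distance $2Gt/N$.*

**Moment vectors.** Define
$$v_S(u)=\Big(\frac{(Su)^a}{S\,a!}\Big)_{a\in\mathbb N^k},\qquad \nu_S(x,A)=\sum_{i\in A}v_S(x_i).$$
The coordinate $a=0$ of $\nu_S(x,A)$ is $|A|/S$. The coordinates with $|a|=1$ are the column sums of $x_A$. If all entries of $u$ are at most $1/S$, then $v_S(u)_a\le1/(S\,a!)$ and $\|v_S(u)\|_1\le e^k/S$.

If two inputs agree outside $L$, then the coordinates with $|a|\le1$ agree. So (1) says exactly that $h^2(\nu_S(p,L),\nu_S(p',L))\le1/T$. The next fact is immediate from (1).

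**Fact 3.3.** *If $S'\le S$ and $S'T'\le ST$, then $(S,T)$-twins are $(S',T')$-twins, with the same set $L$.*

## 4 Repairing Approximate Twins

Call $(S,T)$-twins *$\gamma$-padded* if two further conditions hold:

- Each of their distributions has mass at most $1-\gamma/2$ on $L$.
- There is a set $W$, disjoint from $L$, with $|W|\ge\gamma|L|$ and all entries on $W$ at most $1/S$.

The lower bound will use this spare room to place noise.

**Lemma 4.1** (Repair). *Let $x,y$ be scaled copies of inputs $p,p'$. Let $\gamma\in(0,1)$ and $S^{-1/2}\le\eta\le c\gamma$, for a sufficiently small constant $c$. Suppose $A,B\subseteq[n]$ are such that all entries of $x_A$ and $y_B$ are at most $1/S$, and*
$$h\big(\nu_S(x,A),\nu_S(y,B)\big)\le\eta,\qquad d_*(x_{A^c},y_{B^c})\le\gamma.$$
*Then there is an input $\tilde p$ with $d_*(\tilde p,p)\le C\gamma$ such that $\tilde p$ and $p'$ are $\gamma$-padded $(S/2,\,c/\eta^2)$-twins.*

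*Proof.* Write $\nu=\nu_S$.

**Step 1: equalizing the number of rows.** Let $N=\lfloor(1-\gamma)\min(|A|,|B|)\rfloor$. Choose uniformly random subsets $A_1\subseteq A$ and $B_1\subseteq B$ of size $N$. Put $\alpha=N/|A|$ and $\beta=N/|B|$, reading $0/0$ as $0$.

The vectors $\nu(x,A_1)$ and $\nu(y,B_1)$ have means $\alpha\nu(x,A)$ and $\beta\nu(y,B)$. By Fact 3.1(4), each has expected squared distance at most $e^k/S\le e^k\eta^2$ from its mean.

The two means are close. The coordinate $a=0$ of the hypothesis gives $\big|\sqrt{|A|}-\sqrt{|B|}\big|\le\eta\sqrt S$. If $N=0$, both means vanish. Otherwise assume by symmetry that $|A|\ge|B|$. Then
$$(\sqrt\beta-\sqrt\alpha)\sqrt{|B|}=\sqrt\alpha\,\big(\sqrt{|A|}-\sqrt{|B|}\big)\le\eta\sqrt S,$$
and therefore
$$h\big(\alpha\nu(x,A),\beta\nu(y,B)\big)\le\sqrt\alpha\,\eta+(\sqrt\beta-\sqrt\alpha)\sqrt{e^k|B|/S}\le C\eta.$$

Little mass is discarded. If $A\ne\emptyset$, then
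$$1-\alpha\le\gamma+\frac1{|A|}+\frac{(|A|-|B|)_+}{|A|}\le\gamma+\frac1{|A|}+2\eta\sqrt{S/|A|}.$$
The mass of $x_A$ is at most $\min(2k,k|A|/S)\le k\sqrt{2|A|/S}$. So the expected mass of $x_{A\setminus A_1}$ is at most $2k\gamma+k/S+3k\eta\le C\gamma$. The same holds for $y_{B\setminus B_1}$.

By Markov's inequality we can fix $A_1,B_1$ so that both vectors are within $C\eta$ of their means and both discarded masses are at most $C\gamma$. In particular, $h(\nu(x,A_1),\nu(y,B_1))\le C\eta$.

**Step 2: equalizing the column sums.** Let $m_j$ and $m'_j$ be the sums of column $j$ of $x_{A_1}$ and $y_{B_1}$. Then $|\sqrt{m_j}-\sqrt{m'_j}|\le C\eta$. We modify $x_{A_1}$ into a block $\bar x$, column by column.

- If $m_j\ge m'_j/2$, multiply column $j$ by $m'_j/m_j\le2$. A zero column is left unchanged.
- Otherwise $m_j<m'_j/2$ forces $m'_j\le C\eta^2$. Replace every entry of column $j$ by $m'_j/N\le1/S$.

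The block $\bar x$ has column sums $m'_j$ and entries at most $2/S$. The sum $\sum_i(\sqrt{\bar x_{ij}}-\sqrt{x_{ij}})^2$ equals $(\sqrt{m'_j}-\sqrt{m_j})^2$ in the first case, and is at most $m_j+m'_j$ in the second. Hence
$$\sum_{i\in A_1}\sum_j\big(\sqrt{\bar x_{ij}}-\sqrt{x_{ij}}\big)^2\le C\eta^2.\tag{2}$$
By Fact 3.1(2), the modification has $\ell_1$ cost at most $C\eta$.

It also barely moves the moments. Let $\Phi(w)=(w^a/\sqrt{a!})_{a}$, so that $\langle\Phi(w),\Phi(w')\rangle=e^{\langle w,w'\rangle}$. The derivative of $\Phi$ at $w$ in a unit direction has squared norm at most $(1+\|w\|_2^2)e^{\|w\|_2^2}$. So $\Phi$ is $C$-Lipschitz on $[0,\sqrt2]^k$. Taking square roots coordinatewise, $\sqrt{v_S(u)}=S^{-1/2}\Phi(\sqrt{Su})$. Thus
$$h^2(v_S(u),v_S(u'))\le C\sum_j\big(\sqrt{u_j}-\sqrt{u'_j}\big)^2\qquad\text{for }u,u'\in[0,2/S]^k.$$
By Fact 3.1(1) and (2), the moment vector of $\bar x$ is within $C\eta$ of $\nu(x,A_1)$, and hence of $\nu(y,B_1)$.

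**Step 3: assembling the input.** Let $L=B_1$ and $W=B\setminus B_1$. Let $\tilde x$ equal $y$ outside $L$, and place the rows of $\bar x$ on $L$. Then $\tilde x$ has the same column sums as $y$.

Match $L$ with $A_1$, match $B^c$ with $A^c$ optimally, and leave the discarded rows unmatched. This shows $d_*(\tilde x,x)\le C\gamma$.

Let $\sigma_j\in[1,2]$ be the column sums of $y$. Divide column $j$ of $\tilde x$ by $\sigma_j$ to obtain $\tilde p$. Normalizing at most doubles the $\ell_1$ distance between columns of sum at least $1$, so $d_*(\tilde p,p)\le C\gamma$. Dividing by the $\sigma_j$, and passing from $S$ to $S/2$, can only decrease the terms of (1). So $\tilde p$ and $p'$ are $(S/2,c/\eta^2)$-twins.

For the padding, $|W|\ge\gamma|B|\ge\gamma|L|$. Also, the mean of $m'_j$ in Step 1 was at most $(1-\gamma)\sigma_j$, so $\sqrt{m'_j}\le\sqrt{(1-\gamma)\sigma_j}+C\eta$. Since $\eta\le c\gamma$, this gives $m'_j\le(1-\gamma/2)\sigma_j$. ∎

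## 5 The Canonical Tester

We prove Theorem 1.4(a), writing $(S_0,T_0)$ for the parameters called $(S,T)$ there. We allow source $j$ to have any rate $\lambda_j\in[\lambda,2\lambda]$. Let $x$ be the scaled copy of $p$ with $x_{ij}=p_{ij}\lambda_j/\lambda$.

**Parameters.** Let $\ell=\delta^{-1}\log_2 4S_0$, and set
$$\gamma=c_0\delta,\qquad\eta=c_0\min(\gamma,T_0^{-1/2}),\qquad S=\ell^{C_0}S_0,$$
$$D=\lceil C_1\gamma^{-2}\log(S/\gamma)\rceil,\qquad M=2DS,\qquad Q=D/\eta^2.$$
Let $\mathcal T=\{M(1+\gamma)^{-l}:l\in\mathbb N\}\cap[1,M]$ be a grid of times. Let
$$Z=\{g/t:\ g\in\mathbb N^k,\ |g|=D,\ t\in\mathcal T\},\qquad R=\lceil|Z|/\gamma^2\rceil.$$
Each $z\in Z$ determines its time $t(z)=D/|z|$.

We choose $c_0\le1/10$ small, then $C_1$ large, then $C_0$ large. Since $R$ is polynomial in $\gamma^{-1}\log S$, the last choice ensures $S\ge\max(2S_0,\eta^{-2},R)$. Also $D$, $R$ and $\log M$ are $\ell^{O(1)}$, and $Q\le\ell^{O(1)}T_0$.

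**Records.** Given a scaled copy $x$, run an independent Poisson process of rate $x_{ij}$ for each entry. Let $t_i$ be the time of the $D$-th arrival in row $i$. The *record* $\omega_i$ is defined as follows.

- If $t_i>M$, then $\omega_i=\mathsf{light}$. This record is *accurate* if $|x_i|\le1/S$.
- Otherwise $\omega_i=g/t\in Z$. Here $g$ counts the first $D$ arrivals by column, and $t$ is the least point of $\mathcal T$ with $t\ge t_i$. This record is *accurate* if $|\omega_i-x_i|\le3\gamma|x_i|$.

Define
$$H_z(x)=|z|\sum_i\Pr[\omega_i=z,\text{ accurate}],\qquad V(x)=\sum_i\Pr[\omega_i=\mathsf{light},\text{ accurate}]\;v_S(x_i).$$
The vector $H(x)$ is a histogram of the heavy rows, and $V(x)$ holds the moments of the light rows. Let $\rho_z=\min(1,Q/t(z))$ and $\rho=\min(1,Q/(M+2S))$.

> **The canonical tester.**
>
> 1. Repeat $R$ times with fresh samples and coins:
>    - **(a) Sampling.** For each source, generate a Poisson process of rate $1/\lambda$ on $[0,M+2S]$. Use one sample for each arrival, and give it that timestamp.
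>    - **(b) Queries.** Draw independent uniform $U_i\in[0,1]$ for $i\in[n]$. Query a sample with value $i$ and timestamp $t$ if and only if $tU_i\le Q$.
>    - **(c) Estimates.** Let $\omega_i$ be the record formed by the relevant samples with value $i$. Let $X_i\in\mathbb N^k$ count those with timestamps in $(M,M+2S]$. Compute
>    $$\hat H_z=\frac{|z|}{\rho_z}\sum_i\mathbf 1[\omega_i=z,\ U_i\le\rho_z],\qquad \hat V_a=\frac1\rho\sum_i\mathbf 1[\omega_i=\mathsf{light},\ U_i\le\rho]\,\frac{(X_i)_a}{2^{|a|}S\,a!}.$$
> 2. Replace $\hat H$ and $\hat V$ by their averages over the $R$ rounds.
> 3. **Accept** if some scaled copy $y$ of a member of $\Pi$ satisfies $h(\hat H,H(y))\le C_2\gamma$ and $h(\hat V,V(y))\le C_2\eta$. Otherwise **reject**.

The estimates can be computed from the answers. If $U_i\le\rho_z$, then every occurrence of $i$ up to time $t(z)$ is queried, which determines whether $\omega_i=z$. If $U_i\le\rho$, then every occurrence of $i$ is queried.

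By Poisson thinning, the relevant samples form independent Poisson processes of rates $x_{ij}$. So the estimates do not depend on the adversary.

**Sample and query complexity.** The expected number of samples per source is $R(M+2S)/\lambda=\ell^{O(1)}S_0/\lambda$. The values of all samples are independent of the $U_i$. So a sample with timestamp $t$ is queried with probability $\min(1,Q/t)$, and the expected number of queries is at most
$$\frac{Rk}\lambda\int_0^{M+2S}\min(1,Q/t)\,dt\le\frac{RkQ}\lambda\big(1+\ln(M+2S)\big)=\ell^{O(1)}\,\frac{T_0}\lambda.$$
We fix both budgets at $100k$ times these bounds and abort if one is exceeded. This has probability at most $0.02$.

**Correctness.** We use three claims, proved in Section 5.1. The constants $C_2,C_3\ge1$ do not depend on $c_0$.

**Claim 5.1.** *For every scaled copy $x$, the expected number of inaccurate records is at most $\xi=(\gamma/S)^2$.*

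**Claim 5.2.** *With probability at least $0.9$, we have $h(\hat H,H(x))\le C_2\gamma$ and $h(\hat V,V(x))\le C_2\eta$.*

**Claim 5.3.** *Suppose scaled copies $x,y$ satisfy $h(H(x),H(y))\le2C_2\gamma$ and $h(V(x),V(y))\le2C_2\eta$. Then there are sets $A,B$ such that all entries of $x_A$ and $y_B$ are at most $1/S$, and*
$$h(\nu_S(x,A),\nu_S(y,B))\le C_3\eta,\qquad d_*(x_{A^c},y_{B^c})\le C_3\gamma.$$

*Proof of Theorem 1.4(a).* With probability at least $0.88$, the tester does not abort and the event of Claim 5.2 holds. Assume this. If $p\in\Pi$, then $y=x$ makes the tester accept.

Suppose $p$ is $(\varepsilon+\delta)$-far and the tester accepts because of a scaled copy $y$ of $p'\in\Pi$. By the triangle inequality, Claim 5.3 applies. Now apply Lemma 4.1 with parameters $C_3\gamma$ and $C_3\eta$. It gives an input $\tilde p$ with $d_*(\tilde p,p)\le CC_3\gamma$ that is an $(S/2,\,c/(C_3\eta)^2)$-twin of $p'$.

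For $c_0$ small, $d_*(\tilde p,p)\le\delta$ and $c/(C_3\eta)^2\ge T_0$. By label-invariance, $\tilde p$ is $\varepsilon$-far. By Fact 3.3, it is an $(S_0,T_0)$-twin of $p'$. This contradicts separation. ∎

**Remark 5.4** (Unknown rates). Suppose source $j$ has an unknown rate $\lambda_j\ge\lambda$. Querying $O(1/\lambda)$ extra samples from each source gives numbers $\hat\lambda_j\in[\lambda_j/2,\lambda_j]$ with probability $0.99$. Use rate $1/\hat\lambda_j$ for source $j$ in Step 1(a). The analysis is unchanged. Thus the cost depends on the smallest rate, whereas the reduction for unequal rates in [BY25] pays their product.

### 5.1 Deferred Proofs

*Proof of Claim 5.1.* At most $2kS$ rows have $|x_i|>1/S$. Each has a light record with probability at most $\Pr[\mathrm{Poi}(2D)<D]\le e^{-D/4}$.

A row with $|x_i|<1/M$ has a record in $Z$ with probability at most $(M|x_i|)^D/D!\le M|x_i|/D!$. These probabilities sum to at most $2kM/D!$.

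At most $2kM$ rows have $|x_i|\ge1/M$. For such a row, $t_i|x_i|$ is a sum of $D$ standard exponentials, and $g$ is multinomial. By Chernoff bounds, except with probability $Ce^{-c\gamma^2D}$,
$$\big|t_i|x_i|-D\big|\le\gamma D\qquad\text{and}\qquad\big|g/D-x_i/|x_i|\big|\le\gamma.$$
In that case $t_i\ge1$. So if $t_i\le M$, the rounded time satisfies $t_i\le t\le(1+\gamma)t_i$. Then $D/(t|x_i|)$ is within $2\gamma$ of $1$, and $|g/t-x_i|\le3\gamma|x_i|$.

The total is at most $CMe^{-c\gamma^2D}$, which is at most $\xi$ for $C_1$ large. ∎

*Proof of Claim 5.2.* Delete from both estimates the terms whose record is inaccurate. With probability at least $1-R\xi\ge0.99$, this changes nothing. The new estimates have means $H(x)$ and $V(x)$, because $X_i\sim\mathrm{Poi}(2Sx_i)$ is independent of $\omega_i$ and $\mathbb E(X_i)_a=(2Sx_i)^a$.

Each remaining term of $\hat H_z$ is at most $|z|/\rho_z=\max(|z|,D/Q)\le3k$. After averaging, Fact 3.1(4) gives
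$$\mathbb E\,h^2(\hat H,H(x))\le3k|Z|/R\le3k\gamma^2.$$

For a scalar $X\sim\mathrm{Poi}(\theta)$ with $\theta\le2$, we have
$$\mathbb E(X)_a^2=\sum_{b\le a}\binom ab^2b!\,\theta^{2a-b}\le\theta^a\,2^a a!\,\psi_a,\qquad\text{where }\ \psi_a=\sum_{b\le a}\binom ab\frac{2^{-b}}{(a-b)!}.$$
Substituting $d=a-b$ gives
$$\sum_a\psi_a=\sum_d\frac1{d!}\sum_b\binom{b+d}b2^{-b}=\sum_d\frac{2^{d+1}}{d!}=2e^2.$$
So each remaining term $Y$ of $\hat V_a$ satisfies $\mathbb EY^2\le(S\rho)^{-1}\prod_j\psi_{a_j}\cdot\mathbb EY$. Moreover, $(S\rho)^{-1}=\max(1/S,(2D+2)/Q)\le4\eta^2$. Averaging only reduces the variance, so
$$\mathbb E\,h^2(\hat V,V(x))\le4(2e^2)^k\eta^2.$$
Markov's inequality finishes the proof. ∎

*Proof of Claim 5.3.* Draw records for $x$, and let $A$ be the set of rows with an accurate light record. Define
$$\pi_i(z)=\Pr[\omega_i=z,\text{ accurate}\mid i\notin A],\qquad n_z=\sum_{i\notin A}\pi_i(z),\qquad \Xi=\sum_{i\notin A}|x_i|\Big(1-\sum_z\pi_i(z)\Big).$$
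Rows that always lie in $A$ are ignored in these definitions. We have three bounds.

- The vector $\nu_S(x,A)$ has mean $V(x)$. Its expected squared distance from the mean is at most $e^k/S\le e^k\eta^2$.
- The vector $(|z|n_z)_z$ has mean $H(x)$. Only rows with $|x_i|\le1/S$ contribute random terms, and for those rows $\pi_i(z)>0$ implies $|z|\le2/S$. So its expected squared distance from the mean is at most $2|Z|/S\le2\gamma^2$.
- We have $\mathbb E\,\Xi=\sum_i|x_i|\Pr[\omega_i\text{ is inaccurate}]\le2k\xi$.

Define $B,\pi',n',\Xi'$ from $y$ in the same way. By Markov's inequality, fix $A$ and $B$ so that all six bounds hold up to a constant factor. Then $h(\nu_S(x,A),\nu_S(y,B))\le C\eta$. By Fact 3.1(2), also $\sum_z|z|\,|n_z-n'_z|\le C\gamma$.

For $i\notin A$ and $i'\notin B$, put
$$f_{ii'}=\sum_z\frac{\pi_i(z)\,\pi'_{i'}(z)}{\max(n_z,n'_z)},$$
omitting terms with zero denominator. All row and column sums of $f$ are at most $1$, so $f$ is a fractional partial matching.

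If $f_{ii'}>0$, then some $z$ is accurate for both rows, so $|x_i-y_{i'}|\le3\gamma(|x_i|+|y_{i'}|)$. The matched cost is therefore at most $12k\gamma$. The unmatched cost on the side of $x$ is
$$\Xi+\sum_z\sum_{i\notin A}|x_i|\,\pi_i(z)\,\frac{(n_z-n'_z)_+}{n_z}\ \le\ \Xi+2\sum_z|z|\,|n_z-n'_z|\ \le\ C\gamma.$$
The same holds for $y$. A fractional partial matching in a bipartite graph is a convex combination of partial matchings, and the cost is affine in $f$. Hence $d_*(x_{A^c},y_{B^c})\le C\gamma$. ∎

## 6 The Sample–Query Lower Bound

We show that padded twins cannot be told apart.

**Lemma 6.1.** *Let $\lambda\le1/2$, $\gamma\in(0,1)$ and $\ell=\gamma^{-1}\log_2(4S/\lambda)$. Let $\ell^{C_4}\le T\le S$, for a sufficiently large constant $C_4$. Suppose $p,p'$ are $\gamma$-padded $(S,T)$-twins with $|L|\ge\gamma S$.*

*Then there are two random, distributionally contaminated instances, whose inputs are relabelings of $p$ and of $p'$ respectively, with the following property. For every algorithm with at most $S/(4\lambda)$ samples per source and $q\le T/(\lambda\ell^{C_4})$ queries, the two output distributions are within total variation distance $1/4$.*

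*Proof of Theorem 1.4(b).* Suppose $p'\in\Pi$ has an $(\varepsilon+\delta)$-far $(\Lambda S,\Lambda T)$-twin $p$, with set $L$. Apply Lemma 4.1 at scale $\Lambda S$, with $x=p$, $y=p'$, $A=B=L$ and $\eta=(\Lambda T)^{-1/2}$. Take $\gamma$ to be a sufficiently small constant times $\delta$.

We obtain an $(\varepsilon+\delta/2)$-far input $\tilde p$ that is a $\gamma$-padded $(S',T')$-twin of $p'$. Here $S'=\Lambda S/2$ and $T'=c\Lambda T$, and we may assume $c\le1/2$. Let $\tilde L$ be the corresponding set. The distance between $\tilde p$ and $p'$ exceeds $\delta/2$ and is at most $k|\tilde L|/S'$. So $|\tilde L|\ge\gamma S'$.

If the exponent in $\Lambda=\Lambda(S/\lambda)$ is large enough, then $\Lambda\ge8$ and $c\Lambda\ge(\gamma^{-1}\log_2(4S'/\lambda))^{C_4}$. So Lemma 6.1 applies to the assumed tester. But its acceptance probabilities on relabelings of $p'$ and of $\tilde p$ differ by at least $1/3$, a contradiction. ∎

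### 6.1 Proof of Lemma 6.1

Exponents in $\ell^{O(1)}$ below do not depend on $C_4$. Let $\bar m=S/(2\lambda)\ge S$. We give the algorithm $\mathrm{Poi}(\bar m)$ samples per source. Except with probability $0.01$, this is at least as many as it needs. We describe the mixtures by *intensities*, meaning expected numbers of samples.

**Hard Instance.** Let $N=|L|$. Shrink $W$ to size $\lceil\gamma N\rceil$, so that $|L\cup W|\le2N$. For a large constant $C$, set
$$K=\lceil C\log_2(\bar m/\gamma)\rceil,\qquad\mathcal K=\{0,\dots,2K\}^k,\qquad G=|\mathcal K|,\qquad w=\Big\lfloor\frac{\gamma\min(N,\bar m)}{16KG}\Big\rfloor.$$
Both $K$ and $G$ are $\ell^{O(1)}$. Since $\min(N,\bar m)\ge\gamma S$, we have $w\ge\ell^{C_4-O(1)}$.

Draw a uniformly random permutation $\pi$ of $L$. The two instances, which we call *worlds* $0$ and $1$, are as follows.

1. A row $i\notin L$ has relevant intensity $Sp_i/2$ in both worlds.
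2. A row $i\in L$ has two layers, with intensities $Sp_i/2$ and $Sp'_{\pi(i)}/2$. Only the first is relevant in world $0$. Only the second is relevant in world $1$.
3. For each $u\in\mathcal K$, a separate group of $w$ rows of $W$ receives irrelevant *decoy* intensity $u$. This is possible because $wG\le|W|$.
4. In each source, the remaining intensity is spread evenly over $L\cup W$ as irrelevant *junk*.
5. The rows of $L\cup W$ are relabeled uniformly at random.

In each source, items 1 and 2 use intensity at most $\lambda\bar m(2-\gamma/2)\le\bar m(1-\gamma/4)$, by padding. The decoys use at most $2KGw\le\gamma\bar m/8$. So every row of $L\cup W$ has junk intensity at least
$$J=\gamma\bar m/(16N)$$
in every source.

The relevant intensity is exactly $\lambda\bar m$ per source. The input is a relabeling of $p$ in world $0$ and of $p'$ in world $1$. The mixtures are the same in both worlds.

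Call a sample in $L\cup W$ a *core* sample if it is not junk. The *class* of a row is its vector of core counts. Use the same $\pi$ and the same counts in both worlds. For $u\in\mathcal K$, let $n^0_{u,b}$ and $n^1_{u,b}$ be the numbers of rows of class $u$ whose vector of relevant counts is $b$, in the respective worlds. The class sizes $N_u=\sum_bn^0_{u,b}=\sum_bn^1_{u,b}$ agree.

**Claim 6.2.** *With probability at least $0.95$ over $\pi$ and the core counts:*

1. *every row of $L$ has its class in $\mathcal K$;*
2. *$N_u\ge n_0$ for all $u\in\mathcal K$, where $n_0=\min(N,\bar m)/\ell^{O(1)}$;*
3. *$h^2(n^0,n^1)\le C(S/T+G^2)$.*

We prove this in Section 6.2. Condition on an outcome that satisfies it.

**Few rows are opened.** We strengthen the algorithm as follows.

- It is told the set $L\cup W$ and the class of each label in this set.
- It is told which samples are relevant outside $L\cup W$, and in rows whose class is not in $\mathcal K$. By Claim 6.2(1), this is the same in both worlds.
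- Each query also reveals whether the sample is junk.
- A query to a core sample in a row with class in $\mathcal K$ *opens* the row. The algorithm then learns the type of every sample in that row.

At most $q$ rows are opened. When $J\ge CK$ for a large constant $C$, there is a better bound. In this case $N\le\bar m$. By a Chernoff bound and a union bound, except with probability $0.01$, every row of $L\cup W$ has at least $J/2$ junk samples in each source. Condition on such junk counts.

Within a row and source, the core samples occupy uniformly random positions. Consider a query to an unopened row with class in $\mathcal K$. If fewer than $J/4$ samples of that row and source have been queried, then it hits a core sample with probability at most $2K/(J/4)$. At most $4q/J$ row–source pairs receive $J/4$ or more queries. So the expected number of opened rows is at most $12Kq/J$.

In both cases, the expected number of opened rows is at most
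$$Cq\min(1,K/J)\le\ell^{O(1)}\,q\,\frac{\min(N,\bar m)}{\bar m}.$$
Let $t$ be $100$ times the right side, rounded down. Stop the algorithm if it would open more than $t$ rows. In each world this happens with probability at most $0.01$. Moreover,
$$\frac t{n_0}\le\ell^{O(1)}\frac q{\bar m}\le\ell^{O(1)-C_4}\,\frac TS.\tag{3}$$

**The opened rows are random.** The following have the same joint law in both worlds: the classes of the labels, the junk counts, the order of the samples, the positions of the core samples, and the free information.

Given these, the rows of each class are assigned to the labels of that class uniformly at random. So each newly opened row is uniform among the unopened rows of its class, however it was selected. Given its relevant counts $b$, its relevant samples are a uniformly random choice among its core samples.

It follows that the stopped algorithm's view is a randomized function of $G$ independent lists, and this function is the same in both worlds. The list for class $u$ consists of $t$ draws without replacement from an urn of $N_u$ balls. The urn has $n^0_{u,b}$ balls of color $b$ in world $0$, and $n^1_{u,b}$ in world $1$. There are at most $G$ colors.

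By Fact 3.2, drawing with replacement instead costs total variation at most $2G^2t/n_0$ in each world. With replacement, Fact 3.1(3) bounds the squared Hellinger distance between the two collections of lists by
$$\sum_{u\in\mathcal K}\frac t{N_u}\,h^2\big(n^0_{u,\cdot},n^1_{u,\cdot}\big)\le\frac t{n_0}\cdot C\Big(\frac ST+G^2\Big).$$
By (3) and $T\le S$, both quantities are at most $\ell^{O(1)-C_4}$. For $C_4$ large, the two views are therefore within total variation distance $0.05$. Adding the probabilities of the excluded events leaves a total below $1/4$. ∎

### 6.2 Deferred Proofs

We first pass from moments to expected frequencies. Let $f_b=\sum_{i\in L}\Pr[\mathrm{Poi}(Sp_i/2)=b]$ for $b\in\mathbb N^k$, and define $f'$ from $p'$ in the same way.

**Claim 6.3.** $h^2(f,f')\le e^kS/T$.

*Proof.* Let $\mu_a=\sum_{i\in L}(Sp_i)^a$, define $\mu'_a$ likewise, and put $\Delta_a=|\sqrt{\mu_a}-\sqrt{\mu'_a}|$. The twin condition says $\sum_a\Delta_a^2/a!\le S/T$. Expanding the exponential in the Poisson probability, and using $Sp_{ij}\le1$, gives
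$$f_b=\sum_{g\in\mathbb N^k}\frac{(-1)^{|g|}\,\mu_{b+g}}{2^{|b|+|g|}\,b!\,g!},\qquad f_b\ge\frac{e^{-k/2}\mu_b}{2^{|b|}\,b!},\qquad\mu_{b+g}\le\mu_b.$$
The same holds for $p'$. In particular, $|\mu_{b+g}-\mu'_{b+g}|\le\Delta_{b+g}(\sqrt{\mu_b}+\sqrt{\mu'_b})$. Dividing $|f_b-f'_b|$ by $\sqrt{f_b}+\sqrt{f'_b}$ yields
$$\big|\sqrt{f_b}-\sqrt{f'_b}\big|\le\frac{e^{k/4}}{\sqrt{2^{|b|}b!}}\sum_g\frac{\Delta_{b+g}}{2^{|g|}g!}.$$
Square this and apply Cauchy–Schwarz with $\sum_g2^{-|g|}/g!=e^{k/2}$. Summing over $b$,
$$h^2(f,f')\le e^k\sum_{b,g}\frac{\Delta_{b+g}^2}{2^{|b|+|g|}\,b!\,g!}=e^k\sum_a\frac{\Delta_a^2}{a!}\le\frac{e^kS}T.\qquad∎$$

*Proof of Claim 6.2.* (1) A Poisson variable of mean $\theta\le1/2$ exceeds $K$ with probability at most $\theta/K!$. The intensities of all layers on $L$ sum to at most $kS$. So except with probability $kS/K!\le0.01$, every count in every layer is at most $K$. Assume this.

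(2) Consider a row of $W$ with decoy intensity $u$. With probability at least $e^{-k/2}\prod_j\Pr[\mathrm{Poi}(u_j)=u_j]\ge c/G$, it has no relevant samples and has class exactly $u$. There are $w$ such rows, and they are independent. By a Chernoff bound and a union bound over $u$, with probability $0.99$ every class has at least $n_0=cw/(2G)$ rows.

(3) Generate the counts for the rows of $p_L$ and of $p'_L$ first, and then pair them using $\pi$. For $b\in\{0,\dots,K\}^k$, let $F_b$ and $F'_b$ be the numbers of rows of $p_L$ and $p'_L$ with count vector $b$. By Fact 3.1(4), each of $F,F'$ has expected squared distance at most $G$ from the corresponding restriction of $f,f'$. Claim 6.3 then gives
$$\mathbb E\,h^2(F,F')\le C(S/T+G).$$

Let $P_{b,b'}$ be the number of rows of $L$ with counts $b$ in the first layer and $b'$ in the second. Given the counts before pairing, it is hypergeometric. Its mean is $F_bF'_{b'}/N$, and its variance is at most its mean. Hence
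$$\mathbb E\,h^2(P,\,F\otimes F'/N)\le G^2.$$
Since $F$ and $F'$ each sum to at most $N$, the triangle inequality gives $h(F\otimes F',F'\otimes F)\le2\sqrt N\,h(F,F')$. So the transpose $P^\top$ satisfies
$$h(P,P^\top)\le2h(P,F\otimes F'/N)+2h(F,F').$$

The rows of $L$ contribute $P_{b,b'}$ to $n^0_{b+b',b}$ and $P_{b',b}$ to $n^1_{b+b',b}$. The rows of $W$ contribute equally to both. By Fact 3.1(1), $h(n^0,n^1)\le h(P,P^\top)$. Markov's inequality now gives item 3, except with probability $0.03$. ∎

## 7 Consequences

*Proof of Theorem 1.1.* Amplify the clean tester by a constant number of repetitions. At rate $1/2$, draw $O(s)$ samples and query all of them. This gives a distributionally robust $\varepsilon$-tester with $O(s)$ samples and queries.

By Theorem 1.4(b), $\Pi$ is $(\varepsilon+\delta/2,S_1,S_1)$-separated for some $S_1$ with $s\le S_1\le\Lambda(s)s$. Let $F=\min(\lambda m/s,\,s)\ge1$. By Fact 3.3, $\Pi$ is also $(\varepsilon+\delta/2,\,FS_1,\,S_1/F)$-separated.

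Theorem 1.4(a), with slack $\delta/2$, now gives the tester. It uses $\Lambda(s)Fs/\lambda\le\Lambda(s)m$ samples. Its number of queries is
$$\Lambda(s)\,\frac{s}{F\lambda}=\Lambda(s)\max\Big(\frac{s^2}{\lambda^2m},\frac1\lambda\Big).\qquad∎$$

*Proof of Theorem 1.2.* Apply Theorem 1.4(b) with $S=\lambda m$ and $T=\lambda q$, and then Theorem 1.4(a). Use slack $\delta/2$ in each step. ∎

*Proof of Corollary 1.5.* Any $(S,T)$-twins are at distance at most $kn/S$. So every property is $(\delta/2,2kn/\delta,1)$-separated, and item 1 follows from Theorem 1.4(a). For tolerant testing, apply this to a neighborhood of $\Pi$, which is again label-invariant.

For item 2, let $p'$ be an $(S,T)$-twin of $p\in\Pi$. Put $\kappa=n/(S\sqrt T)\le1$, and write $\partial_a=M_a(p',L)-M_a(p,L)$. We show that $p'$ is $O(\kappa^{1/3})$-close to $\Pi$. After multiplying $S$ by a constant, $\Pi$ is then $(\varepsilon/2,S,T)$-separated, and Theorem 1.4(a) applies.

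*Closeness.* For $|a|=2$, the moments on $L$ are at most $1/S$. So (1) gives $|\partial_a|\le C/(S\sqrt T)$. Since $p^1=p^2$,
$$\|p'^1-p'^2\|_2^2=\partial_{(2,0)}+\partial_{(0,2)}-2\partial_{(1,1)}\le C\kappa/n.$$
By Cauchy–Schwarz, $\|p'^1-p'^2\|_1\le C\sqrt\kappa$.

*Generalized uniformity.* Let $\theta\ge1/n$ be the common value of the nonzero probabilities of $p$. If $\theta>1/S$, then $p$ vanishes on $L$, so $p'=p$.

Otherwise $S\theta\le1$ and $M_a(p,L)\le\theta^{a-1}$. For $a\in\{2,3\}$, condition (1) bounds the difference of the square roots of the moments by $C\kappa\theta^{(a-1)/2}$. So $|\partial_a|\le C\kappa\theta^{a-1}$, and
$$\sum_ip'_i\,(p'_i/\theta-1)^2=\partial_3/\theta^2-2\partial_2/\theta\le C\kappa.$$
By Markov's inequality, all but $C\kappa^{1/3}$ of the mass of $p'$ lies on elements with $|p'_i/\theta-1|\le\kappa^{1/3}$. Hence $p'$ is $O(\kappa^{1/3})$-close to the uniform distribution on those elements.

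*The lower bound.* We may assume $n\ge9$. Let $u=\lfloor n/9\rfloor$, and let $p$ be uniform on $6u$ elements. Let $p'$ have $8u$ elements of mass $1/(12u)$ and $u$ elements of mass $1/(3u)$.

Compare $p'$ with a uniform distribution whose nonzero value is $\theta$. If $\theta\ge1/(6u)$, the $8u$ lighter elements contribute at least $2/3$ to the $\ell_1$ distance. Otherwise the $u$ heavier ones contribute at least $1/6$. So $p'$ is at distance at least $1/12$ from the property.

Both $p$ and $p'$ have second moment $1/(6u)$. For $S'\le3u$ and $L=[n]$, the left side of (1) at scale $S'$ is therefore at most $(S'/3u)^2$. So they are $(S',9u^2/S'^2)$-twins. Theorem 1.4(b) with $\delta=1/24$ now forces $\Lambda S>3u$ or $\Lambda^3S^2T>9u^2$. In both cases $S^2T\ge n^2/\mathrm{polylog}(n/\lambda)$. ∎

## References

- [AKO11] A. Andoni, R. Krauthgamer, K. Onak. Streaming algorithms via precision sampling. FOCS 2011.
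- [BC17] T. Batu, C. Canonne. Generalized uniformity testing. FOCS 2017.
- [BLMT22] G. Blanc, J. Lange, A. Malik, L.-Y. Tan. On the power of adaptivity in statistical adversaries. COLT 2022.
- [BV24] G. Blanc, G. Valiant. Adaptive and oblivious statistical adversaries are equivalent. arXiv:2410.13548.
- [BY25] H. Black, C. Ye. Distribution testing in the presence of arbitrarily dominant noise with verification queries. arXiv:2509.17269.
- [CFGM16] S. Chakraborty, E. Fischer, Y. Goldhirsh, A. Matsliah. On the power of conditional samples in distribution testing. SIAM J. Comput., 2016.
- [CFGMS22] S. Chakraborty, E. Fischer, A. Ghosh, G. Mishra, S. Sen. Exploring the gap between tolerant and non-tolerant distribution testing. RANDOM 2022.
- [CHLLN23] C. Canonne, S. Hopkins, J. Li, A. Liu, S. Narayanan. The full landscape of robust mean testing: sharp separations between oblivious and adaptive contamination. FOCS 2023.
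- [DF80] P. Diaconis, D. Freedman. Finite exchangeable sequences. Ann. Probab., 1980.
- [DKS18] I. Diakonikolas, D. Kane, A. Stewart. Sharp bounds for generalized uniformity testing. NeurIPS 2018.
- [GGR98] O. Goldreich, S. Goldwasser, D. Ron. Property testing and its connection to learning and approximation. J. ACM, 1998.
- [Gib01] P. Gibbons. Distinct sampling for highly-accurate answers to distinct values queries and event reports. VLDB 2001.
- [HT52] D. Horvitz, D. Thompson. A generalization of sampling without replacement from a finite universe. J. Amer. Statist. Assoc., 1952.
- [IW05] P. Indyk, D. Woodruff. Optimal approximations of the frequency moments of data streams. STOC 2005.
- [RRSS09] S. Raskhodnikova, D. Ron, A. Shpilka, A. Smith. Strong lower bounds for approximating distribution support size and the distinct elements problem. SIAM J. Comput., 2009.
- [Val11] P. Valiant. Testing symmetric properties of distributions. SIAM J. Comput., 2011.
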